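\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{{\bf G}_a}
\newcommand{\Z}{{\bf Z}}
\newcommand{\pl}{\operatorname{pl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\ep}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\nd}{\noindent}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Polynomiality of invariant rings]
{Polynomiality of the invariant rings of plane automorphisms of characteristic order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a UFD of characteristic $p>0$. For a Nagata type automorphism of $R[x,y]$, Kuroda proved that the invariant ring is a polynomial ring exactly when the plinth ideal is principal. He conjectured the same for all exponential automorphisms in three variables over a field.

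(1) When $R$ is a PID, we give a necessary and sufficient condition for the invariant ring of an arbitrary $R$-automorphism of $R[x,y]$ of order $p$ to be a polynomial ring over $R$.
(2) We extend the Nagata type construction to all generic coordinates, and put the condition in closed form for the resulting automorphisms. Over any UFD, we extend Kuroda's theorem to all automorphisms of order $p$ fixing a polynomial $ax+\theta(y)$.
(3) We settle the conjecture. In any number of variables, the plinth ideal is principal exactly when the invariant ring is smooth, so one implication holds. The other fails over every field of positive characteristic, even after adjoining variables.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $R$ be a UFD of characteristic $p>0$, $K$ its field of fractions, and $B=R[x_1,\ldots,x_n]$. We write $C\simeq R^{[n]}$ if $C$ is isomorphic to $B$ as an $R$-algebra. The letter $k$ denotes a field of characteristic $p$. For $\phi\in\Aut_RB$ of order $p$, put $\delta:=\phi-\id$. We consider

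\nd$\bullet$ the {\it invariant ring} $B^\phi:=\ker\delta$;

\nd$\bullet$ the {\it augmentation ideal} $I(\phi):=\delta(B)B$ of $B$;

\nd$\bullet$ the {\it plinth ideal} $\pl(\phi):=\delta(B)\cap B^\phi$ of $B^\phi$.

\nd We call $\phi$ {\it exponential} if it is obtained from a $\Ga$-action $B\to B[T]$ by substituting an invariant of the action for $T$.

When is $B^\phi$ again a polynomial ring? If $n=2$ and $R$ is a field, this is always the case, because $\phi$ is conjugate to an elementary automorphism (\cite{Maubach}, \cite{Miyanishi2}, \cite[Theorem 2.2]{Ku}). The answer is different for $B=R[x,y]$ over $R=k[z]$, as the automorphism of Nagata \cite{Nagata} shows for odd $p$.

An automorphism $\phi$ of $R[x,y]$ is of {\it Nagata type} if it fixes $f=ax+\theta(y)$ and $0\ne\phi(y)-y\in aR[f]$, where $0\ne a\in R$ and $0\ne\theta\in yR[y]$. For such $\phi$, Kuroda \cite[Theorem 1.2]{Ku} showed that $B^\phi$ is generated by three elements, and that $B^\phi\simeq R^{[2]}$ if and only if $\pl(\phi)$ is principal. If $R$ is a polynomial ring over $k$, he showed that this is also equivalent to $B^\phi$ being a polynomial ring over $k$. Generators for triangular automorphisms in three variables had been found by Tanimoto \cite{Tani}. Later, Kuroda \cite{Ku2} proved that the triangular automorphisms of $R[x,y]$ of order $p$ are elementary or of Nagata type, and that there are non-exponential automorphisms of order $p$ when $R$ is not a field. We know of no earlier criterion which covers all automorphisms of $R[x,y]$ of order $p$. For exponential automorphisms, the following was proposed.

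\begin{conj}[{\cite[Conjecture 7.6]{Ku}}]\label{conj}
For an exponential automorphism $\phi$ of $B=k[x_1,x_2,x_3]$, the ring $B^\phi$ is isomorphic to $k^{[3]}$ exactly when $\pl(\phi)$ is principal.
\end{conj}

Our results fall into three groups.

\medskip
\nd 1) Over a PID, we decide polynomiality with no hypothesis on the form of $\phi$. We need some notation. If $C=R[u,v]\simeq R^{[2]}$, we call $(u,v)$ a {\it coordinate system} of $C$, each member a {\it coordinate}, and each a {\it mate} of the other.

Let $B=R[x,y]$. We call $(f,g)\in B^2$ a {\it generic pair} if $K[f,g]=K[x,y]$, and $f$ has coprime coefficients and no constant term. Then $f$ is nonconstant modulo every prime of $R$, so $K[f]\cap B=R[f]$. The Jacobian $J$ of $(f,g)$ is a nonzero element of $R$. By the result over fields quoted above, every $\phi\in\Aut_RB$ of order $p$ satisfies
\begin{equation}\label{eq:phi}
\phi(f)=f,\qquad \phi(g)=g+F
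\end{equation}
for some generic pair $(f,g)$ and some $0\ne F\in R[f]$.

Now let $R$ be a PID. Up to a unit, write $J=\pi_0\cdots\pi_{r-1}$ with primes $\pi_i$, repeated according to multiplicity and taken in any order. Define
\begin{equation}\label{eq:chain}
B_0:=R[f,g],\qquad B_{i+1}:=B_i[\pi_i^{-1}(B_i\cap\pi_iB)].
\end{equation}
We show in Proposition~\ref{prop:chain} that $B_i\simeq R^{[2]}$ and $B_r=B$, and that the kernel of $B_i/\pi_iB_i\to B/\pi_iB$ is generated by a coordinate $\ol w_i$. Let $D_i$ be the multiple of $F^{-1}\delta$ by an element of $K^*$ which maps $B_i$ into itself and is nonzero modulo every prime of $R$. It is unique up to $R^*$. Let $\ol D_i$ be the induced operator on $B_i/\pi_iB_i$.

\begin{thm}\label{thm:main}
Let $R$ be a PID, and let $\phi\in\Aut_RR[x,y]$ be any automorphism of order $p$. In the notation above, the following are equivalent.

{\rm(a)} $R[x,y]^\phi\simeq R^{[2]}$.

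{\rm(b)} $B_i^\phi\simeq R^{[2]}$ for $0\le i\le r$.

{\rm(c)} For $0\le i<r$, the operator $\ol D_i$ kills $\ol w_i$ or one of its mates.
\end{thm}

Thus the question is reduced to $r$ tests over the residue fields of $R$. When (c) holds, the proof constructs two generators of the invariant ring.

\medskip
\nd 2) The Nagata type automorphisms satisfy (\ref{eq:phi}) with $g=y$ and $F\in JR[f]$. If we keep the second condition and allow any generic pair, the criterion takes a closed form which does not involve $F$.

\begin{thm}\label{thm:closed}
Let $R$ be a PID, $(f,g)$ a generic pair with Jacobian $J$, and $0\ne F\in JR[f]$. Then {\rm(\ref{eq:phi})} defines an exponential automorphism $\phi$ of $R[x,y]$. We have $R[x,y]^\phi\simeq R^{[2]}$ if and only if
\begin{equation}\label{eq:closed}
f\in Ru+R[x^p,y^p]\quad\text{for some coordinate $u$ of $R[x,y]$.}
\end{equation}
\end{thm}

If we keep $g=y$ instead, then Kuroda's conclusions hold over every UFD with no divisibility condition on $F$.

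\begin{thm}\label{thm:linear}
Let $R$ be a UFD. Assume that $\phi\in\Aut_RR[x,y]$ has order $p$ and fixes $ax+\theta(y)$, where $0\ne a\in R$ and $\theta\in R[y]$.

\nd{\rm(i)} The $R$-algebra $R[x,y]^\phi$ is generated by three elements.

\nd{\rm(ii)} $R[x,y]^\phi\simeq R^{[2]}$ if and only if $\pl(\phi)$ is principal.

\nd{\rm(iii)} If $R=k^{[n-2]}$, these conditions are equivalent to $R[x,y]^\phi\simeq k^{[n]}$.
\end{thm}

\nd 3) We determine what the plinth ideal measures, and settle Conjecture~\ref{conj}.

\begin{thm}\label{thm:plinth}
Let $R$ be a UFD, $B=R[x_1,\ldots,x_n]$, and $\phi\in\Aut_RB$ of order $p$. The following are equivalent.

{\rm(a)} $I(\phi)$ is principal.

{\rm(b)} $\pl(\phi)$ is principal.

{\rm(c)} $B^\phi$ is smooth over $R$.

{\rm(d)} $B^\phi$ is a direct summand of the $B^\phi$-module $B$.
\end{thm}

The closest earlier result is due to Kir\'aly and L\"utkebohmert \cite[Theorem 2]{KL}. For an automorphism of prime order of a regular local ring, they proved that a principal augmentation ideal forces regular invariants, and they conjectured the converse.

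Theorem~\ref{thm:plinth} shows that a polynomial invariant ring has a principal plinth ideal. This is one half of Conjecture~\ref{conj}, for all $n$ and without exponentiality. Part (i) of the next theorem disproves the other half.

\begin{thm}\label{thm:examples}
Let $k$ be any field of characteristic $p>0$. For each of {\rm(i)}, {\rm(ii)} and {\rm(iii)}, there is an exponential $\phi\in\Aut_RR[x,y]$ such that $\pl(\phi)$ is principal and $A:=R[x,y]^\phi$ has the stated property.

\nd{\rm(i)} $R=k[z]$, and $A^{[l]}\not\simeq k^{[l+3]}$ for all $l\ge0$.

\nd{\rm(ii)} $R=k[z]$, and $A\not\simeq R^{[2]}$, although all fibers of $A$ over $R$ are affine planes.

\nd{\rm(iii)} $R=k[z,z']$, and $A\not\simeq R^{[2]}$, although $A\otimes_RR_\fp\simeq R_\fp^{[2]}$ for all prime ideals $\fp$ of $R$ of height one.
\end{thm}

By (ii), the tests in Theorem~\ref{thm:main} cannot be replaced by a test on the fibers of $A$. By (iii), the restriction to PIDs is essential: over $k[z,z']$, passing the tests at every prime element is not sufficient, even if the plinth ideal is principal.

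Section~\ref{sect:prelim} collects the tools. Theorem~\ref{thm:plinth} is proved in Section~\ref{sect:plinth}, Theorems~\ref{thm:main} and~\ref{thm:closed} in Section~\ref{sect:PID}, and Theorem~\ref{thm:linear} in Section~\ref{sect:linear}. The counterexamples are constructed in Section~\ref{sect:examples}. Section~\ref{sect:questions} states two questions that we leave open.

\section{Preliminary}\label{sect:prelim}

We write $Q(C)$ for the field of fractions of a domain $C$. For a prime element $\pi$ of $R$ and an $R$-algebra $C$, we put $C_{(\pi)}:=C\otimes_RR_{(\pi)}$.

A domain of characteristic $p$ has no $p$-th root of unity other than $1$. Hence, if $S$ is such a domain, every $\phi\in\Aut_SS[t]$ with $\phi^p=\id$ satisfies $\phi(t)\in t+S$. We use these facts without comment.

\subsection{Twisted derivations}

Let $C$ be a ring of characteristic $p$, and $a\in C$. We call an additive map $D:C\to C$ an {\it $a$-derivation} if $D(1)=D(a)=0$ and
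$$
D(bc)=D(b)c+bD(c)+aD(b)D(c)\qquad(b,c\in C).
$$
Then $C^D:=\ker D$ is a subring, and $D$ is linear over it. The $0$-derivations are the usual derivations. If $C$ is a domain, $\phi\in\Aut C$, and $0\ne a\in C^\phi$ satisfies $\delta(C)\subset aC$, then $a^{-1}\delta$ is an $a$-derivation. Its $p$-th power is zero if $\phi^p=\id$.

An element $s$ with $D(s)=1$ is called a {\it slice}. The following lemma is standard (cf.~\cite{KL}, \cite{Tani}).

\begin{lem}\label{lem:slice}
Let $D$ be an $a$-derivation of $C$ with $D^p=0$ and with a slice $s$. Then $1,s,\ldots,s^{p-1}$ is a basis of $C$ over $C^D$. For each ideal $\mathfrak a$ of $C^D$, the kernel of the induced operator on $C/\mathfrak aC$ is $C^D/\mathfrak a$.
\end{lem}
\begin{proof}
We have $D(s^j)=\sum_{l=1}^j\binom jl a^{l-1}s^{j-l}$, so $D^j(s^j)=j!$ and $D^{j+1}(s^j)=0$. If $j<p$ and $D^{j+1}(c)=0$, then $D^j$ kills $c-D^j(c)s^j/j!$. Hence the given powers span $C$. For $c_0,\ldots,c_j\in C^D$ we have $D^j(\sum_{l\le j}c_ls^l)=j!\,c_j$. This gives linear independence. The same formula modulo $\mathfrak aC$ gives the last assertion.
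\end{proof}

For example, let $S$ be a domain and $a\in S$. Let $D$ be the operator $h(t)\mapsto a^{-1}(h(t+a)-h(t))$ on $S[t]$, to be read as $d/dt$ if $a=0$. Then
\begin{equation}\label{eq:1var}
S[t]^D=S[t^p-a^{p-1}t],
\end{equation}
since $D$ kills the right-hand side, and $1,t,\ldots,t^{p-1}$ span $S[t]$ over it.

\subsection{Recognizing subalgebras}

The first observation is of the same kind as the intersection lemmas in \cite[\S5.1]{Ku}.

\begin{rem}\label{rem:intersection}
Let $R\subset A'\subset A''\subset C$ be domains with $A'[1/b]=A''[1/b]$, where $0\ne b\in R$. If $A'/\pi A'\to C/\pi C$ is injective for each prime factor $\pi$ of $b$, then $A'=A''$. Indeed, $c\in A''$ and $\pi c\in A'$ then imply $c\in A'$. If $A'\simeq R^{[2]}$, the map is injective as soon as its image contains two elements algebraically independent over $R/\pi R$.
\end{rem}

The next lemma is a form of a result of Russell \cite{Russell} and Sathaye \cite{Sathaye1}.

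\begin{lem}\label{lem:hensel}
Let $0\ne b\in R$ and $h\in R[U,V]$. Assume that $h\equiv\lambda U+\mu(V)$ modulo $\sqrt{bR}$, where $\lambda\in R$ is a unit modulo $b$ and $\mu\in R[V]$. Then $R[U,V][h/b]\simeq R^{[2]}$.
\end{lem}
\begin{proof}
Put $\Lambda:=(R/bR)[V]$. In $\Lambda[U]$, the coefficient of $U$ in $h$ is a unit, and the higher coefficients are nilpotent. So $U\mapsto h$ is a $\Lambda$-automorphism of $\Lambda[U]$ (cf.~\cite[\S0.3]{Nagata}), and $\Lambda\to\Lambda[U]/(h)$ is bijective. Let $P\in R[V]$ represent the preimage of $U$. Then $(b,h)=(b,U-P)$ in $R[U,V]$. Thus our ring equals $R[(U-P)/b,V]$.
\end{proof}

\subsection{Coordinates modulo a prime}

In this subsection, $R$ is a PID, $\pi$ is a prime of $R$, and $\kappa:=R/\pi R$. We use two known theorems, both valid over any field $\kappa$.

\smallskip
\nd(JK) (Jung \cite{Jung}, van der Kulk \cite{Kulk}.) If $(U,V)$ is a coordinate system of $\kappa[u,v]$ with $\deg U\ge\max\{\deg V,2\}$, then $\deg(U-\lambda V^e)<\deg U$ for some $\lambda\in\kappa^*$ and $e\ge1$.

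\nd(RMK) (Rentschler, Miyanishi, Kojima; see \cite{Kojima} and \cite[Theorem 1.1]{Ku3}.) The invariant ring of a nontrivial $\Ga$-action on $\kappa[u,v]$ is generated by a coordinate.

\begin{lem}\label{lem:lift}
Let $(U,V)$ be a coordinate system of $\kappa[u,v]$.

\nd{\rm(i)} After multiplying $U$ and $V$ by elements of $\kappa^*$, the pair lifts to a coordinate system $(\widetilde U,\widetilde V)$ of $R[u,v]$.

\nd{\rm(ii)} If $\partial U/\partial v=0$, then we can arrange that $\partial\widetilde U/\partial v=0$.
\end{lem}
\begin{proof}
(i) Call adding to one member a polynomial in the other a {\it move}. By (JK) and linear algebra, a sequence of moves carries $(U,V)$ to $(\lambda u,\mu v)$ with $\lambda,\mu\in\kappa^*$. So $(\lambda^{-1}U,\mu^{-1}V)$ is obtained from $(u,v)$ by moves. Lift their coefficients to $R$.

(ii) The moves $U\mapsto U+P(V^p)$ and $V\mapsto V+P(U)$ preserve the condition $\partial U/\partial v=0$, over $\kappa$ and over $R$. It is enough to show that these moves suffice in (i). This is clear if $\deg U=\deg V=1$. Otherwise, if $\deg V\ge\deg U$, a move of the second kind lowers $\deg V$.

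Assume that $\deg U>\deg V$. Using (JK) repeatedly, write $U=P(V)+U_1$ with $\deg U_1\le\deg V$ and $e:=\deg P\ge2$. The Jacobian of $(U,V)$ is a unit, so $\partial V/\partial v\in\kappa^*$. Since
$$
P'(V)\,\partial V/\partial v=-\partial U_1/\partial v
$$
has degree less than $\deg V$, the polynomial $P'$ is constant. Hence $p\mid e$, and a move of the first kind lowers $\deg U$.
\end{proof}

The next proof uses the familiar device of degenerating a $\Ga$-action (cf.~\cite{DHM}).

\begin{lem}\label{lem:center}
Let $C\subset C'$ be $R$-algebras, both isomorphic to $R^{[2]}$, with $C\otimes_RK=C'\otimes_RK$. The following are equivalent.

{\rm(a)} $C_{(\pi)}\ne C'_{(\pi)}$.

{\rm(b)} Some coordinate of $C$ lies in $\pi C'$.

{\rm(c)} $\pi$ divides the Jacobian of a coordinate system of $C$ with respect to one of $C'$.
\end{lem}
\begin{proof}
Clearly (b) $\Rightarrow$ (c) $\Rightarrow$ (a). Assume (a), and write $C=R[u,v]$. Some coordinate of $C'$ is not in $C_{(\pi)}$. Clearing its denominator gives a coordinate $X$ of $K[u,v]$ with $X\in C\cap\pi C'$ and $X\notin\pi C$.

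Take a nontrivial $\Ga$-action $\ep$ on $K[u,v]$ fixing $X$. Let $\nu$ be the $\pi$-adic valuation on $K[u,v]$. Let $l/e$, with $l\in\Z$ and $e\ge1$, be the maximum of $-\nu(c)/j$ over the nonzero terms $cT^j$, $j\ge1$, of $\ep(u)$ and $\ep(v)$. The ring $R':=R_{(\pi)}[\tau]/(\tau^e-\pi)$ is a DVR with residue field $\kappa$. Replacing $T$ by $\tau^lT$, we get a $\Ga$-action on $R'[u,v]$ whose reduction modulo $\tau$ is nontrivial and fixes the class $\ol X$ of $X$.

By (RMK), $\ol X=P(U)$ for a coordinate $U$ of $\kappa[u,v]$ and a nonzero polynomial $P$ over $\kappa$. The image of $U$ in $C'/\pi C'\simeq\kappa^{[2]}$ is a root of $P$, so it is a constant $\lambda$. Lifting a scalar multiple of $U-\lambda$ by Lemma~\ref{lem:lift} (i), we obtain (b).
\end{proof}

\section{Plinth ideals and smoothness}\label{sect:plinth}

This section proves Theorem~\ref{thm:plinth}. Put $A:=B^\phi$ and $I:=I(\phi)$, and let $a$ be the greatest common divisor of the generators $\delta(x_1),\ldots,\delta(x_n)$ of $I$. Since $\phi(I)=I$, we have $\phi(a)\in R^*a$, and so $\phi(a)=a$. Set
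$$
D:=a^{-1}\delta,\qquad P:=D(B)\cap A.
$$
Then $D$ is an $a$-derivation of $B$ with $D^p=0$, and $\pl(\phi)=aP$. We show that each of (a)--(d) is equivalent to

\smallskip
(e) $D$ has a slice, that is, $P=A$.

\begin{lem}\label{lem:trace}
We have $(a^{-1}I)^{p-1}\subset PB\subset a^{-1}I$. In particular, $P\ne0$, and no prime element of $B$ divides all elements of $P$.
\end{lem}
\begin{proof}
The second inclusion is clear. The trace $\Tr:=\sum_{l=0}^{p-1}\phi^l$ equals $\delta^{p-1}=a^{p-1}D^{p-1}$, so $\Tr(B)\subset a^{p-1}P$. For $b_1,\ldots,b_{p-1}\in B$, write
$$
\prod_{i=1}^{p-1}\bigl(1\otimes b_i-\phi^i(b_i)\otimes1\bigr)=\sum_jc_j\otimes d_j\quad\text{in }B\otimes_RB.
$$
The homomorphism $c\otimes d\mapsto c\phi^l(d)$ kills this element for $1\le l<p$. Summing over $0\le l<p$, we get
$$
\prod_{i=1}^{p-1}(b_i-\phi^i(b_i))=\sum_jc_j\Tr(d_j)\in a^{p-1}PB.
$$
For $1\le i<p$, the set $(\phi^i-\id)(B)$ generates $I$, because $\phi^i$ generates $\langle\phi\rangle$. Hence $I^{p-1}\subset a^{p-1}PB$.
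\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:plinth}}]
Clearly (e) implies (a) and (b). It implies (d) by Lemma~\ref{lem:slice}. If (a) holds, then $I=aB$, so $PB=B$ by Lemma~\ref{lem:trace}. Since $B$ is integral over $A$, this gives (e). If (b) holds, then $P$ is principal, and its generator is a unit by Lemma~\ref{lem:trace}. This again gives (e).

(d) $\Rightarrow$ (e). Write $B=A\oplus M$. For $c\in P$, there is a unique $\sigma(c)\in M$ with $D(\sigma(c))=c$. The map $\sigma:P\to B$ is $A$-linear, so it is multiplication by some $s\in Q(B)$. The denominator of $s$ in lowest terms divides all elements of $P$. Thus $s\in B$ by Lemma~\ref{lem:trace}. For $0\ne c\in P$, we have $cD(s)=D(cs)=c$, so $D(s)=1$.

(e) $\Rightarrow$ (c). By Lemma~\ref{lem:slice}, $B$ is free of rank $p$ over $A$. Smoothness over $R$ descends along faithfully flat maps of finite presentation \cite[17.7.5 and 17.7.7]{EGA}. Hence $A$ is smooth over $R$.

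(c) $\Rightarrow$ (d). The $A$-algebra $B$ is finite and finitely presented. For each residue field $\kappa$ of $R$, the map $\operatorname{Spec}(B\otimes_R\kappa)\to\operatorname{Spec}(A\otimes_R\kappa)$ is a finite surjection from affine $n$-space to a smooth $\kappa$-scheme. The target is therefore a smooth variety of dimension $n$, and the map is flat \cite[Theorem 23.1]{Matsumura}. By the fiberwise criterion \cite[11.3.10]{EGA}, $B$ is flat over $A$. So $B$ is a finite projective $A$-algebra containing $A$, and hence has $A$ as a direct summand.
\end{proof}

\begin{rem}
Consider the automorphisms $\ep_h$ induced by the rank three $\Ga$-actions of \cite[\S4]{Ku}, with the parameters $l,m,t,h$ used there. By \cite[Theorems 4.3 and 5.3]{Ku}, the plinth ideal is principal exactly when $p\mid t$, and the invariant ring is then $k^{[3]}$. For $p\nmid t$, non-polynomiality is proved in \cite[Theorem 5.4]{Ku} under further assumptions on $m$ and $h$. By Theorem~\ref{thm:plinth}, it holds without them.
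\end{rem}

\section{Invariant rings over a PID}\label{sect:PID}

Throughout this section, $R$ is a PID, $B=R[x,y]$, and $(f,g)$ is a generic pair. We put $J_i:=\pi_i\cdots\pi_{r-1}$.

\subsection{Construction of the chain}

Chains of affine modifications such as (\ref{eq:chain}) go back to the work of Sathaye \cite{Sathaye2} and Kaliman \cite{Kaliman} on fibrations by planes. The point here is that every center is a coordinate line, even in characteristic $p$.

\begin{prop}\label{prop:chain}
For $0\le i<r$, the ring $B_i$ has a coordinate system $(w_i,t_i)$ such that
$$
B_i\cap\pi_iB=(\pi_i,w_i)\quad\text{and}\quad B_{i+1}=R[w_i/\pi_i,t_i].
$$
Moreover, $B_r=B$.
\end{prop}
\begin{proof}
Assume inductively that $B_i\simeq R^{[2]}$, with Jacobian $J_i$ relative to $(x,y)$, up to a unit. If $i<r$, Lemma~\ref{lem:center} gives a coordinate system $(w_i,t_i)$ with $w_i\in\pi_iB$. The prime ideal $B_i\cap\pi_iB$ contains $(\pi_i,w_i)$. It is not maximal, since $f$ is nonconstant modulo $\pi_iB$. So the two ideals are equal. Hence $B_{i+1}=R[w_i/\pi_i,t_i]$, and its Jacobian is $J_{i+1}$. Finally $J_r=1$, so $B_r$ and $B$ agree at every prime by Lemma~\ref{lem:center}.
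\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For use in \S\ref{sect:closed}, we allow $F=0$. Let $F\in R[f]$, define $\phi\in\Aut_KK[x,y]$ by (\ref{eq:phi}), and assume that $\phi(B)=B$. Put
$$
E:=F^{-1}\delta\quad\text{if }F\ne0,\qquad E:=\partial/\partial g\quad\text{if }F=0,
$$
where the derivative is taken in $K[f,g]$. In both cases $E$ is an $F$-derivation with $E^p=0$ and $\phi=\id+FE$. The norm $\Nm(b):=\prod_{j=0}^{p-1}\phi^j(b)$ of any element $b$ lies in $\ker E$.

By (\ref{eq:chain}), each $B_i$ is $\phi$-stable. Since $E(bc)=E(b)c+\phi(b)E(c)$, a multiple of $E$ maps $B_i$ into an ideal of $B_i$ if it does so on two generators. Thus there is a multiple $D_i\in K^*E$ as described in Section~\ref{sect:intro}. Set
$$
A_i:=B_i\cap\ker E,\qquad A:=A_r.
$$
We say that step $i$ is of {\it type I} if $\ol D_i$ kills $\ol w_i$, and of {\it type II} if it kills a mate of $\ol w_i$. In either case we call the step {\it admissible}. The two cases exclude each other, because $\ol D_i\ne0$.

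Consider the condition

\smallskip
$({\rm H}_i)$ $A_i\simeq R^{[2]}$, and $D_i$ has a slice in $B_i$.
\smallskip

\nd It holds for $i=0$ by (\ref{eq:1var}), with $D_0=E$ and the slice $g$.

\begin{prop}\label{prop:step}
Assume that $i<r$ and that $({\rm H}_i)$ holds.

\nd{\rm(i)} If step $i$ is of type I, then $({\rm H}_{i+1})$ holds with $D_{i+1}=D_i$.

\nd{\rm(ii)} If step $i$ is of type II, then $({\rm H}_{i+1})$ holds with $D_{i+1}=\pi_iD_i$.

\nd{\rm(iii)} If step $i$ is not admissible, then $A\not\simeq R^{[2]}$.
\end{prop}
\begin{proof}
We drop the index from $\pi_i$, $w_i$, $t_i$ and $D_i$. Put $\kappa:=R/\pi R$ and $w':=w/\pi$. A bar denotes a class in $\ol B_i:=B_i/\pi B_i$. Let $s\in B_i$ be a slice of $D$. Then $\phi=\id+aD$ with $a=\delta(s)\in A_i$, and $D$ is an $a$-derivation. We note the following.

\smallskip
\nd{\bf 1}$^\circ$ By Lemma~\ref{lem:slice}, $S:=A_i/\pi A_i$ equals $\ker\ol D$, and $\ol B_i$ is free of rank $p$ over $S$.

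\nd{\bf 2}$^\circ$ The automorphism $\ol\phi$ preserves the ideal $(\ol w)$, so it fixes $\ol w$. Hence $\ol a\,\ol D(\ol w)=0$. If the step is not of type I, then $\ol a=0$, so $\ol\phi=\id$ and $\ol D$ is a derivation.

\nd{\bf 3}$^\circ$ We have $B_{i+1}/\pi B_{i+1}=\kappa[w',t]$, and the image of $B_i$ in it is $\kappa[t]$. Also, $A_i[1/\pi]=A_{i+1}[1/\pi]$.
\smallskip

(i) Write $\ol\phi(\ol t)=\ol t+h$ with $h\in\kappa[\ol w]$. If $\ol a\ne0$, then $h\ne0$ and $S$ is the invariant ring of $\ol\phi$. If $\ol a=0$, then $h=0$ and $\ol D$ is a nonzero multiple of $\partial/\partial\ol t$. In both cases, (\ref{eq:1var}) gives
$$
S=\kappa[\ol w,\ \ol t^{\,p}-h^{p-1}\ol t\,].
$$
By Lemma~\ref{lem:lift} (i), this coordinate system lifts, up to scalars, to a coordinate system $(U,V)$ of $A_i$. Then $U/\pi\in\lambda w'+B_i$ for some $\lambda\in R\setminus\pi R$, so $U/\pi\in A_{i+1}$. By 3$^\circ$, the image of $U/\pi$ in $\kappa[w',t]$ has degree one in $w'$, and that of $V$ lies in $\kappa[t]\setminus\kappa$. Remark~\ref{rem:intersection} gives
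$$
A_{i+1}=R[U/\pi,V].
$$
Since $D(w')\in B_i$, the operator $D$ preserves $B_{i+1}$, and $s$ is still a slice.

(ii) The mates of $\ol w$ are the elements of $\kappa^*\ol t+\kappa[\ol w]$. Adding a polynomial in $w$ to $t$, we may assume that $\ol D(\ol t)=0$. By 2$^\circ$, we have $\ol D=\ol D(\ol w)\,\partial/\partial\ol w$ and $S=\kappa[\ol w^p,\ol t]$. Lift $(\ol w^p,\ol t)$, up to scalars, to a coordinate system $(U,V)$ of $A_i$. The class of $\Nm(w)$ in $S$ is $\ol w^p\in\kappa^*\ol U$. Hence Lemma~\ref{lem:hensel} shows that
$$
A':=A_i[\Nm(w)/\pi^p]=A_i[\Nm(w')]\simeq R^{[2]}.
$$
The automorphism of $\kappa[w',t]$ induced by $\phi$ fixes $t$. So the image of $\Nm(w')$ has degree $p$ in $w'$. The image of $A'$ also contains $t$. Thus $A'=A_{i+1}$ by Remark~\ref{rem:intersection}.

The operator $\pi D$ preserves $B_{i+1}$. From $\ol D(\ol s)=1$ we get $\partial\ol s/\partial\ol w\in\kappa^*$, so $\ol s\in\kappa\ol w+S$. After subtracting an element of $A_i$ from $s$, we have $s\in Rw+\pi B_i$. Then $s/\pi\in B_{i+1}$ is a slice of $\pi D$.

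(iii) Suppose that $\ol D(\ol w)\ne0$ and $A\simeq R^{[2]}$. We show that the step is of type II. We have $A_i\cap\pi A=A_i\cap\pi B$. So, by Proposition~\ref{prop:chain}, the kernel of $S\to A/\pi A$ is $\fp:=S\cap\ol w\ol B_i$. This is a prime ideal of height one by 1$^\circ$, and it contains $\ol w^p$ by 2$^\circ$.

Since $\fp\ne0$, the localizations of $A_i$ and $A$ at $\pi$ differ. Applying Lemma~\ref{lem:center} to $A_i\subset A$, we see that $\fp$ contains a coordinate $c$ of $S$. Then $\fp=cS$, so $c$ divides $\ol w^p$. Thus $c\in\kappa^*\ol w^j$ with $1\le j\le p$. As $\ol D(c)=0$ and $\ol D(\ol w)\ne0$, we must have $j=p$.

Therefore $S=\kappa[\ol w^p,u]$ for some $u$. The ring $\kappa[\ol w,u]$ is normal, and its field of fractions has degree $p$ over $Q(S)$. By 1$^\circ$, the ring $\ol B_i$ is integral over it and has the same field of fractions. Hence $\ol B_i=\kappa[\ol w,u]$, and $u$ is a mate of $\ol w$ killed by $\ol D$.
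\end{proof}

Applying Proposition~\ref{prop:step} for $i=0,1,\ldots$ in turn, we obtain the following theorem. The case $F\ne0$ is Theorem~\ref{thm:main}.

\begin{thm}\label{thm:general}
We have $A\simeq R^{[2]}$ if and only if all steps are admissible. In that case, $({\rm H}_i)$ holds for $0\le i\le r$.\qed
\end{thm}

\begin{rem}\label{rem:test}
The steps are easy to test in order. If $({\rm H}_i)$ holds and step $i$ is not of type I, then $\ol D_i$ is a derivation. So the step is of type II exactly when $\ol D_i(\ol t_i)=P'(\ol w_i)\ol D_i(\ol w_i)$ for some polynomial $P$ over $R/\pi_iR$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:closed}}\label{sect:closed}

We compare $\phi$ with the case $F=0$. Put $E^0:=\partial/\partial g$, and write $D_i^0$ for the corresponding operators. The next proposition is an analogue over a PID of Ganong's theorem on plane Frobenius sandwiches \cite{Ganong}.

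\begin{prop}\label{prop:sandwich}
All steps are admissible for $E^0$ if and only if {\rm(\ref{eq:closed})} holds.
\end{prop}
\begin{proof}
Let $(u,v)$ be a coordinate system of $B$. We have $E^0(u)=0$ if and only if $\partial f/\partial v=0$, since both say that the Jacobian of $(f,u)$ vanishes. In this case $\lambda:=\partial f/\partial u$ divides $J$, so $\lambda\in R$. Both partial derivatives of $f-\lambda u$ are then zero, so $f-\lambda u\in R[x^p,y^p]$. Conversely, $f\in Ru+R[x^p,y^p]$ gives $\partial f/\partial v=0$. Thus (\ref{eq:closed}) holds exactly when $E^0$ kills a coordinate of $B$.

If $E^0(u)=0$, then $B\cap\ker E^0=R[u,v^p]$. So all steps are admissible by Theorem~\ref{thm:general}.

Conversely, assume that all steps are admissible. We show by induction that $E^0$ kills a coordinate of each $B_i$. For $i=0$, take $f$. Suppose that $B_i=R[u,v]$ with $E^0(u)=0$. Since $D_i^0$ has a slice, it is a unit multiple of $\partial/\partial v$. By admissibility and Lemma~\ref{lem:lift} (ii), there is a coordinate system $(u',v')$ of $B_i$ with $E^0(u')=0$, one of whose members generates $(\pi_i,w_i)$ together with $\pi_i$. Dividing this member by $\pi_i$ gives the required coordinate system of $B_{i+1}$.
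\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:closed}}]
Define a $\Ga$-action $\ep$ on $K[x,y]$ by $\ep(f)=f$ and $\ep(g)=g+FT$. We claim that
\begin{equation}\label{eq:congruence}
\ep(b)-b\in J_iB_i[T]\quad\text{for all }b\in B_i.
\end{equation}
It suffices to check this on generators. It holds for $i=0$ since $F\in JR[f]$. If it holds for $i$, then it holds for $i+1$ on the generators $w_i/\pi_i$ and $t_i$. This proves the claim. Taking $i=r$, we see that $\ep$ restricts to $B$. Hence $\phi=\ep|_{T=1}$ is an exponential automorphism of $B$.

Let $E:=F^{-1}\delta$. Assume that each step before step $i$ is admissible, and has the same type for $E$ and $E^0$. By Proposition~\ref{prop:step}, we may take $D_j=b_jE$ and $D_j^0=b_jE^0$ for $j\le i$, where $b_0=1$ and $b_{j+1}\in\{b_j,\pi_jb_j\}$. We claim that
\begin{equation}\label{eq:compare}
(D_j-D_j^0)(B_j)\subset J_jB_j\qquad(j\le i).
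\end{equation}
By (\ref{eq:congruence}), $\phi$ is the identity on $B_j/J_jB_j$, so both operators induce derivations of this ring. It is therefore enough to compare them on generators. For $j=0$, they agree on $f$ and $g$. If (\ref{eq:compare}) holds for some $j<i$, then $D_{j+1}-D_{j+1}^0$ maps $w_j/\pi_j$ and $t_j$ into $J_{j+1}B_j$. This proves (\ref{eq:compare}).

If $i<r$, then $\pi_i$ divides $J_i$, so $\ol D_i=\ol{D_i^0}$. Thus step $i$ is admissible for $E$ exactly when it is admissible for $E^0$, and the types agree. By induction, all steps are admissible for $E$ if and only if this is so for $E^0$. We conclude by Theorem~\ref{thm:main} and Proposition~\ref{prop:sandwich}.
\end{proof}

\begin{rem}
The condition $F\in JR[f]$ cannot be omitted. Let $R=k[z]$, $f=zx+(y^p-y)^{p+1}$, $g=y$ and $F=1$. Then $B^\phi=R[x,y^p-y]$. But (\ref{eq:closed}) fails, since $\partial f/\partial x=z$ and $\partial f/\partial y=-(y^p-y)^p$ generate a non-principal ideal.
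\end{rem}

\section{Automorphisms fixing $ax+\theta(y)$}\label{sect:linear}

In this section we prove Theorem~\ref{thm:linear}. The elements $q$ and $q_1$ below correspond to those of \cite[\S6]{Ku}. As the third generator we use the norm $\Nm(x):=\prod_{j=0}^{p-1}\phi^j(x)$, which replaces the conductor argument given there.

Put $B:=R[x,y]$ and $A:=B^\phi$. We may assume that $f:=ax+\theta(y)$ has coprime coefficients and no constant term. Then $\phi(y)=y+F$ with $0\ne F\in R[f]$. Set
$$
w:=ax,\quad C_0:=R[w,y]=R[f,y],\quad E:=F^{-1}\delta,\quad q:=y^p-F^{p-1}y.
$$
The operator $E$ preserves $C_0$, and $C_0^\phi=R[f,q]$ by (\ref{eq:1var}). We have
\begin{equation}\label{eq:Ew}
E(w)=-E(\theta(y))\in-\theta'(y)+FC_0.
\end{equation}
Write $E(w)=h+wh_1$ with $h\in R[y]$ and $h_1\in C_0$, and put
$$
d:=\gcd(a,h)\in R,\quad b:=a/d,\quad\eta:=h/d,\quad v:=bx,\quad C_1:=R[v,y].
$$
Then $E(v)=\eta+vh_1$, so $E$ and $\phi$ preserve $C_1$. Moreover, $b\,\delta(x)=F(\eta+bxh_1)$ and $\gcd(b,\eta)=1$. Hence $F/b\in B\cap K[f]=R[f]$, and
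\begin{equation}\label{eq:I}
I(\phi)=(F/b)(bB+\eta B).
\end{equation}

\begin{lem}\label{lem:q1}
There exist $q_1\in C_1$ and $\rho\in\sum_{p\nmid j}Ry^j$ such that $C_1^\phi=R[q,q_1]$, and $q_1\equiv v+\rho$ and $\rho'\equiv-\eta$ modulo $bC_1$.
\end{lem}
\begin{proof}
The ideal $(d,w)$ of $C_0$ is $E$-stable, so $E$ and $\phi$ act on $(R/dR)[y]$. Let $\pi$ be a prime factor of $d$. Then $\phi$ acts on $(R/\pi R)[y]$ as a translation, so the image of $F$ there is constant. The image $\theta$ of $f$ is not constant. Hence $F\in R+\pi R[f]$.

It follows that the image of $q$ in $(R/dR)[y]$ is monic of degree $p$ modulo the nilpotent ideal $\sqrt{dR}/dR$. So $1,y,\ldots,y^{p-1}$ span $(R/dR)[y]$ over $(R/dR)[q]$. By Lemma~\ref{lem:slice}, the kernel of $E$ on $(R/dR)[y]$ is $(R/dR)[q]$. This kernel contains the image of $f$. Thus
$$
f-\theta^*(q)=d\rho+we\quad\text{for some }\theta^*\in R[T],\ \rho\in R[y],\ e\in C_0.
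$$
Let $c$ be $b$ or a prime factor of $d$. Then $q\in R[y]+cC_0$, so the left-hand side lies in $w+R[y]+cC_0$. Hence $e\equiv1$ modulo $cC_0$.

Put $q_1:=(f-\theta^*(q))/d=\rho+ve\in C_1^\phi$. Modulo $\pi C_1$ for a prime factor $\pi$ of $d$, the element $q$ is a nonconstant polynomial in $y$, and $q_1\equiv v+\rho$. After inverting $d$, the rings $R[q,q_1]$, $C_0^\phi$ and $C_1^\phi$ coincide. So $C_1^\phi=R[q,q_1]$ by Remark~\ref{rem:intersection}.

Modulo $bC_1$, we have $q\equiv y^p$ and $q_1\equiv v+\rho$. Subtracting a polynomial in $q$ from $q_1$, we can remove all monomials $y^{pj}$ from $\rho$ in this congruence. Finally, $E$ is a derivation modulo $bC_1$, so $0=E(q_1)\equiv\eta+\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:linear}}]
(i) We show that $A$ equals $A':=R[q,q_1,\Nm(x)]$. Let $\rho^{(p)}$ be obtained from $\rho$ by raising its coefficients to the $p$-th power. Since $\phi$ is the identity on $C_1/bC_1$, we have
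\begin{equation}\label{eq:norm}
b^p\Nm(x)=\Nm(v)\equiv q_1^p-\rho^{(p)}(q)
\end{equation}
modulo $bC_1$. Both sides are invariant, so this holds modulo $bR[q,q_1]$.

Let $\pi$ be a prime factor of $b$. By (\ref{eq:norm}), the monomials $q^iq_1^j\Nm(x)^l$ with $j<p$ span $A'/\pi A'$ over $R/\pi R$. In $(R/\pi R)[x,y]$, the images of $q$ and $q_1$ are $y^p$ and $\rho$. Here $\rho'\ne0$, because $\gcd(b,\eta)=1$. So $1,\rho,\ldots,\rho^{p-1}$ are linearly independent over $Q(R/\pi R)(y^p)$. The image of $\Nm(x)$ has degree $p$ in $x$, because $\phi$ fixes $y$ modulo $\pi$. Hence the images of our monomials are linearly independent, and $A'/\pi A'\to B/\pi B$ is injective. Since $A'[1/b]=A[1/b]$ by Lemma~\ref{lem:q1}, Remark~\ref{rem:intersection} gives $A=A'$.

(ii) If $A\simeq R^{[2]}$, then $\pl(\phi)$ is principal by Theorem~\ref{thm:plinth}. Conversely, if $\pl(\phi)$ is principal, then so is $I(\phi)$. By (\ref{eq:I}) and Lemma~\ref{lem:q1}, $\rho'$ is a unit of $(R/bR)[y]$. As $\rho$ has no monomial $y^{pj}$, we get $\rho\equiv\lambda y$ modulo $\sqrt{bR}$, where $\lambda$ is a unit modulo $b$. By (\ref{eq:norm}), we have $\Nm(v)\equiv q_1^p-\lambda^pq$ modulo $\sqrt{bR}$ in $R[q,q_1]$. So $A=R[q,q_1][\Nm(v)/b^p]\simeq R^{[2]}$ by Lemma~\ref{lem:hensel}.

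(iii) If $A\simeq k^{[n]}$, then $\pl(\phi)$ is principal by Theorem~\ref{thm:plinth}, applied over $k$. The converse follows from (ii).
\end{proof}

\section{Counterexamples}\label{sect:examples}

\subsection{Construction}

Fix $m\ge2$ with $p\nmid m$. We put $g:=zx+y^p$ and
$$
f_1:=zy+g^m,\qquad f_2:=y+g^m,\qquad f_3:=z(y+g^m)+z'g.
$$
Let $R=k[z]$ for $f_1$ and $f_2$, and $R=k[z,z']$ for $f_3$. Let $B=R[x,y]$, and let $f$ be any of the $f_j$. Then $B[1/z]=R[1/z][f,g]$, and $(f,g)$ is a generic pair. Its Jacobian is $-z^2$, $-z$ and $-z^2$, respectively.

Define a $\Ga$-action $\ep$ on $B[1/z]$ by $\ep(f)=f$ and $\ep(g)=g+z^3T$. Solving for $y$ and then for $x$, we find in each case that
$$
\ep(y)-y\in z^2B[T],\qquad
\ep(x)-x=z^2T-z^{-1}(\ep(y)-y)^p\in z^2T+z^3B[T].
$$
So $\ep$ restricts to $B$, and $\phi:=\ep|_{T=1}$ is exponential. We write $\phi_j$ for $\phi$ when $f=f_j$.

The ideal $I(\phi)$ lies in $z^2B$, and contains $\delta(x)$ and $\delta(g)=z^3$. Hence $I(\phi)=z^2B$. Put $A:=B^\phi$. By Section~\ref{sect:plinth} and Lemma~\ref{lem:slice}, the following hold.

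\smallskip
\nd{\bf 4}$^\circ$ $D:=z^{-2}\delta$ has a slice, $\pl(\phi)=z^2A$, and $A$ is smooth over $R$.

\nd{\bf 5}$^\circ$ For each $c\in R$, the ring $A/cA$ is the kernel of $D$ on $B/cB$.

\nd{\bf 6}$^\circ$ $A[1/z]=R[1/z][f,q]$, where $q:=g^p-z^{3(p-1)}g$.

\subsection{Proof of Theorem~\ref{thm:examples}}

\begin{proof}[Proof of {\rm(i)}]
Take $\phi=\phi_1$. Then $\delta(y)=-z^{-1}((g+z^3)^m-g^m)$. So $D$ induces on $B/zB=k[x,y]$ the derivation
$$
\frac{\partial}{\partial x}-my^{p(m-1)}\frac{\partial}{\partial y}.
$$
Its kernel $C=A/zA$ is a regular domain by 4$^\circ$ and 5$^\circ$. The prime ideal $\fp:=C\cap yk[x,y]$ has height one. It contains $y^p$ and $y+mxy^{p(m-1)}$, whose greatest common divisor in $k[x,y]$ is $y$. A generator of $\fp$ would therefore lie in $k^*y$. But $y\notin C$. Thus $\fp$ is an invertible ideal which is not principal. Taking determinants, we see that $\xi:=[C]-[\fp]\in K_0(C)$ is not in $\Z\cdot[C]$.

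Since $A$ and $C$ are regular, we have the exact localization sequence \cite{Quillen}
$$
K_1(A[1/z])\longrightarrow K_0(C)\longrightarrow K_0(A)\longrightarrow K_0(A[1/z]).
$$
By 6$^\circ$ and homotopy invariance, the first group is $K_1(k[z^{\pm1}])=k^*\times z^{\Z}$. Its image in $K_0(C)$ is $\Z\cdot[C]$. Hence $\xi$ maps to a nonzero element of rank zero in $K_0(A)$. Now $K_0(A^{[l]})=K_0(A)$, whereas the rank map of $K_0(k^{[l+3]})$ is injective. Therefore $A^{[l]}\not\simeq k^{[l+3]}$.
\end{proof}

Extending $\phi_1$ by the identity on further variables, we see that Conjecture~\ref{conj} fails in every dimension $n\ge3$. If $p$ is odd, we may take $m=2$. So Theorem~\ref{thm:linear} (ii) does not extend to automorphisms fixing a polynomial of degree two in $x$.

\begin{proof}[Proof of {\rm(ii)}]
Take $\phi=\phi_2$. Then $\delta(y)\in z^3B$, so $D$ induces $\partial/\partial x$ on $k[x,y]$, and $A/zA=k[x^p,y]$. The other fibers are planes by 6$^\circ$.

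The chain (\ref{eq:chain}) has one step, with $B_0=R[zx,y]$, $w_0=zx=g-y^p$ and $t_0=y=f-g^m$. We have $\ol D_0=\partial/\partial g$ on $B_0/zB_0=k[f,g]$. Hence
$$
\ol D_0(\ol w_0)=1,\qquad\ol D_0(\ol t_0)=-m(\ol w_0+\ol t_0^{\,p})^{m-1}\notin k[\ol w_0].
$$
By Remark~\ref{rem:test}, the step is not admissible. So $A\not\simeq R^{[2]}$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Take $\phi=\phi_3$. Modulo $z'$, it reduces to $\phi_2$. By 5$^\circ$, the ring $A/z'A$ is the invariant ring of $\phi_2$, which is not $k[z]^{[2]}$. Hence $A\not\simeq R^{[2]}$.

For a height one prime $\fp\ne zR$, we have $A\otimes_RR_\fp\simeq R_\fp^{[2]}$ by 6$^\circ$. Over the DVR $R':=R_{(z)}$, the element $z'$ is a unit. Put
$$
h:=f/z'=g+z(y+g^m)/z',\qquad t:=y+g^m-h^m,\qquad u:=(h-t^p)/z.
$$
Then $t\equiv y$ modulo $zR'[x,y]$, and
$$
u=x+(y+g^m)/z'+(y-t)^p/z\in R'[x,y].
$$
Since $y+g^m=(f-z'g)/z$, we have $K[u,t]=K[f,y+g^m]=K[x,y]$. Modulo $z$, the elements $t$ and $u$ become $y$ and $x+(y+y^{pm})/z'$. So $R'[u,t]=R'[x,y]$ by Remark~\ref{rem:intersection}. Finally, $f=zz'u+z't^p$, and $J=-z^2$ divides $F=z^3$. Theorem~\ref{thm:closed} gives $A\otimes_RR'\simeq(R')^{[2]}$.
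\end{proof}

\begin{rem}
For $\phi_2$, the elements $f$ and $q$ reduce modulo $z$ to $y+y^{pm}$ and $y^{p^2}$. This is the parametrization of a Segre--Nagata line. Asanuma \cite{Asanuma} used these lines to construct nontrivial plane fibrations (see also Gupta \cite{Gupta}), and $\phi_2$ is modeled on his example.
\end{rem}

\section{Questions}\label{sect:questions}

\nd(1) Over a UFD which is not a PID, we do not have a criterion for arbitrary $\phi$. Theorem~\ref{thm:examples} (iii) rules out the criterion that combines the plinth ideal with the tests at the height one primes. Condition (\ref{eq:closed}) is global, and is not ruled out by that example.

\begin{q}
Does Theorem~\ref{thm:closed} hold over every UFD?
\end{q}

\nd(2) Our bound on the number of generators is limited to the situation of Theorem~\ref{thm:linear}.

\begin{q}
Let $R$ be a UFD. Is $R[x,y]^\phi$ generated by three elements over $R$ for every $\phi\in\Aut_RR[x,y]$ of order $p$?
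\end{q}

\end{document}
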